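\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbf{P}}

\title{One-dependent random colorings of bounded degree graphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tim\'ar showed that a graph with degrees at most $d$ can be properly colored with $4^{d(d+1)/2}$ colors by a 4-dependent finitary factor of iid. We give a short proof from scratch, in which the coloring is built in a single step and turns out to be 1-dependent. Hence regular trees and $\Z^d$ have 1-dependent colorings that are invariant under all automorphisms, which answers questions of Liggett and Tang and of Holroyd.
\end{abstract}

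\bigskip

Let $G$ be a finite or countable simple graph, and write $G[A]$ for the subgraph induced by $A\subset V(G)$. A random coloring $c$ of the vertices is {\it proper} if almost surely no two neighbors share a color. It is {\it $k$-dependent} if the restrictions $c|_A$ and $c|_B$ are independent whenever the distance between $A$ and $B$ exceeds $k$; it suffices to check this for finite $A$ and $B$. We call $c$ a {\it factor of iid} if it is obtained from independent uniform $[0,1]$ labels on the vertices by a measurable rule that commutes with the automorphisms of $G$. The factor is {\it finitary} if almost surely each $c(v)$ is determined by the labels in a ball of finite random radius around $v$. The main theorem of Tim\'ar \cite{T} is the following statement with 4-dependence in place of 1-dependence.

\begin{theorem}\label{main}
Every graph with degrees at most $d$ has a 1-dependent proper coloring with at most $4^{d(d+1)/2}$ colors that is a finitary factor of iid.
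\end{theorem}

The second theorem of \cite{T} provides a unimodular 2-dependent coloring with $3^{d(d+1)/2}$ colors for unimodular random graphs (see \cite{AL} for this notion). We recover it, now as a finitary factor, by being less wasteful with colors in the same construction.

\begin{theorem}\label{fewer}
Every graph with degrees at most $d\geq 1$ has a 1-dependent proper $2^{d^2}$-coloring and a 2-dependent proper $(4d-2)^d$-coloring, both finitary factors of iid. At least one of them uses no more than $3^{d(d+1)/2}$ colors. On a unimodular random graph both are unimodular.
\end{theorem}

Our only tool is a lemma about finite paths and cycles. It is a reformulation of results of Holroyd and Liggett \cite{HL} and of Holroyd, Hutchcroft and Levy \cite{HHL}, and we include a full proof.

\begin{lemma}[\cite{HL}, \cite{HHL}]\label{two}
One can assign to each finite graph $H$ with degrees at most 2 a probability distribution $P_H$ on its proper colorings by $\{1,2,3,4\}$, in a way that is preserved by isomorphisms, so that
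\begin{itemize}
\item[(i)] if $H$ is the disjoint union of $H_1$ and $H_2$, then $P_H=P_{H_1}\times P_{H_2}$;
\item[(ii)] for every $A\subset V(H)$, the marginal of $P_H$ on $A$ is $P_{H[A]}$.
\end{itemize}
\end{lemma}

Stationary finitely dependent colorings of $\Z$ were discovered in \cite{HL}, where they were also combined, one for each coordinate direction, into a translation-invariant coloring of $\Z^d$. No factor of bounded radius can color $\Z$ properly with finitely many colors (see \cite{HSW}), but Holroyd \cite{H} proved that the 4-coloring of \cite{HL} is a finitary factor of iid. Tim\'ar's proof builds on this last theorem. It goes by induction on $d$: each step selects a random subgraph of outdegree 1, cuts its cycles with the help of a separate lemma, and splits the rest into paths, to which \cite{H} is applied. Akbari et al.\ \cite{A} also reach general graphs through subgraphs of outdegree at most 1. Using \cite{HL}, \cite{HHL} and distributed color reduction, they obtain invariant colorings with only $d+1$ colors, with a range of dependence that depends on $d$. Flin, Li and Suomela \cite{FLS} recently gave a different, operator-theoretic construction of a 1-dependent coloring of $\Z$. Holroyd \cite[Question 1]{H2} asked for an isometry-invariant 1-dependent coloring of $\Z^d$, $d\geq 2$, and Liggett and Tang \cite{LT} asked for an automorphism-invariant one of the regular tree. To our knowledge both questions have remained open. Since factors of iid are invariant, Theorem \ref{main} answers them.

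As in \cite{T}, every vertex will number its neighbors at random. We then sort all the edges at once, according to the unordered pair of numbers they receive. This way of splitting a graph into paths and cycles is Kuhn's defective edge coloring from distributed computing (\cite{K}, see also \cite{BKO}), and it replaces the induction on $d$. We add two observations. First, when the numbering is random, the paths and cycles are all {\it finite}. Sampling their colors is then automatically finitary, so we need neither the theorem of \cite{H} nor the cutting of cycles. Second, by (ii), the law of the colors on a set $A$ involves only the edges {\it inside} $A$, and these are sorted by the vertices of $A$ alone. This is what gives 1-dependence.

\begin{proof}[\bf Proof of Lemma \ref{two}]
We use the recursion and the cancellation of \cite{HL} and \cite{HHL}, arranged so that one computation covers paths and cycles together. Let $H/v$ be the graph obtained from $H$ by deleting the vertex $v$ and, if it had two neighbors, making them adjacent (unless they already are). Its degrees are again at most 2. Put
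\[
Z_H=\sum_{v\in V(H)}(4-\deg v)=4|V(H)|-2|E(H)|.
\]
The graph with no vertices has one coloring, which gets probability 1. For any other $H$, set $P_H(x)=0$ if $x$ is not proper, and
\begin{equation}\label{rec}
Z_HP_H(x)=\sum_{v\in V(H)}P_{H/v}(x)\qquad\text{if $x$ is proper.}
\end{equation}
Here and below, a coloring is tacitly restricted to the graph in the subscript. The definition is preserved by isomorphisms. We verify the other claims by induction on $|V(H)|$.

A proper coloring of $H/v$ gives distinct colors to the neighbors of $v$, so it has exactly $4-\deg v$ proper extensions to $H$. Summing \eqref{rec} over proper $x$ therefore shows that $P_H$ has total mass 1. In (i), with both parts nonempty, the induction hypothesis turns the right side of \eqref{rec} into $(Z_{H_1}+Z_{H_2})P_{H_1}(x)P_{H_2}(x)$, and $Z_{H_1}+Z_{H_2}=Z_H$.

For (ii) it is enough to remove one vertex $u$. Let $x$ be a proper coloring of $H-u$, let $x^a$ be its extension with color $a$ at $u$, and let $S$ be the set of colors missing from the neighbors of $u$. Then
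\[
Z_H\sum_{a=1}^4P_H(x^a)=\sum_{v\in V(H)}\ \sum_{a\in S}P_{H/v}(x^a).
\]
For $v=u$ the inner sum is $(4-\deg u)P_{H/u}(x)$, because $P_{H/u}(x)=0$ unless the neighbors of $u$ have distinct colors. Now let $v\neq u$. Since $(H/v)-u=(H-u)/v$, the sum over all four colors would be $P_{(H-u)/v}(x)$, by induction. From this we must subtract the terms where $a$ is the color of a neighbor $w$ of $u$. If $w\neq v$, the term is zero, as the edge $uw$ is present in $H/v$. If $w=v$, the term equals $P_{H/u}(x)$, because $H/v$ and $H/u$ are both copies of $H$ with the edge $uv$ contracted, and they are colored in the same way. So $P_{H/u}(x)$ is subtracted once for each neighbor $v$ of $u$. Using \eqref{rec} for $H-u$, we arrive at
\[
Z_H\sum_{a=1}^4P_H(x^a)=(4-2\deg u)P_{H/u}(x)+Z_{H-u}P_{H-u}(x).
\]
If $\deg u=2$ then the first coefficient vanishes, and if $\deg u<2$ then $H/u=H-u$. In either case the right side is $(4-2\deg u+Z_{H-u})P_{H-u}(x)=Z_HP_{H-u}(x)$, as required.
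\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Independently for each vertex $v$ of the graph $G$, choose a uniformly random injection $p_v$ from the neighbors of $v$ to $\{1,\ldots,d\}$, and write $p=(p_v)_{v\in V(G)}$. The {\it type} of an edge $uv$ is the set $\{p_u(v),p_v(u)\}$. There are $d(d+1)/2$ possible types. Let $G_t$ be the graph on $V(G)$ formed by the edges of type $t$. Since every $p_v$ is injective, the degrees in $G_t$ are at most $|t|\leq 2$.

Almost surely all components of $G_t$ are finite. This is clear if $|t|=1$. Otherwise $d\geq 2$; suppose that a self-avoiding path $v_0v_1\ldots v_n$ lies in $G_t$, and write $t=\{i,j\}$ with $i=p_{v_0}(v_1)$. Then $p_{v_1}(v_0)=j$, hence $p_{v_1}(v_2)=i$, and so on. Thus, given $p_{v_0}$, two values of each of $p_{v_1},\ldots,p_{v_{n-1}}$ are prescribed, so a fixed path lies in $G_t$ with probability at most $(d(d-1))^{-(n-1)}$. At most $d(d-1)^{n-1}$ paths of length $n$ start from $v_0$ in $G$. The probability that one of them lies in $G_t$ is therefore at most $d^{2-n}$, which tends to 0.

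Given $p$, color each component $K$ of each $G_t$ according to $P_K$, all independently. Let $c_t$ be the resulting coloring of $G_t$, and define
\[
c(v)=(c_t(v))_t .
\]
There are $4^{d(d+1)/2}$ possible colors, and $c$ is proper because the endpoints of an edge of type $t$ differ in coordinate $t$.

Next we check 1-dependence. A finite set $A$ meets finitely many components of $G_t$, so Lemma \ref{two} gives, for every $x=(x_t)_t$,
\begin{equation}\label{law}
\Prob(c|_A=x\mid p)=\prod_t P_{G_t[A]}(x_t).
\end{equation}
The type of an edge is decided by its two endpoints, so the right side is a function of $(p_v)_{v\in A}$. If the finite sets $A$ and $B$ are at distance greater than 1, then $G_t[A\cup B]$ is the disjoint union of $G_t[A]$ and $G_t[B]$. By \eqref{law} and (i),
\begin{equation}\label{split}
\Prob(c|_A=x,\ c|_B=y\mid p)=\Prob(c|_A=x\mid p)\,\Prob(c|_B=y\mid p).
\end{equation}
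The two factors are functions of $(p_v)_{v\in A}$ and $(p_v)_{v\in B}$ respectively, so they are independent. Taking expectations shows that $c|_A$ and $c|_B$ are independent.

It remains to make the random choices by an equivariant rule. Split the label of each vertex $v$ into independent pieces: a uniform permutation $\sigma_v$ of $\{1,\ldots,d\}$, and uniform $[0,1]$ variables $\xi_v$ and $(\eta_{v,t})_t$. Set $p_v(u)=\sigma_v(r)$ if $u$ has the $r$th smallest $\xi$-value among the neighbors of $v$. For a component $K$ of $G_t$, order its vertices by $\xi$ and list its colorings $x$ lexicographically. Cut $[0,1]$ into consecutive intervals of lengths $P_K(x)$, and select the coloring whose interval contains $\eta_{w,t}$, where $w$ is the first vertex of $K$. Conditionally on the $\xi$-values, which are almost surely distinct, $p$ and the $c_t$ have exactly the joint law described above. The rule commutes with isomorphisms, and it finds $c(v)$ from the labels within distance 2 of the components of $v$ in the graphs $G_t$. These components are finite, so $c$ is a finitary factor of iid.
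\end{proof}

\begin{remark}
The bound $d^{2-n}$ shows that the radius needed to determine $c(v)$ has an exponential tail, uniformly in $G$ and $v$. For the factor in \cite{H} this radius has infinite mean.
\end{remark}

\begin{proof}[\bf Proof of Theorem \ref{fewer}]
If $|t|=1$, then $G_t$ has degrees at most 1. On finite graphs with degrees at most 1, the uniform proper 2-coloring satisfies (i) and (ii), so we may use it instead of $P_H$ for these $d$ types. The previous proof then gives a 1-dependent coloring $c$ with $2^d4^{d(d-1)/2}=2^{d^2}$ colors.

For the second coloring, each vertex keeps only the coordinates of this $c$ that it needs. Let $t(v,i)$ be the type of the edge $vu$ with $p_v(u)=i$, or $\{i\}$ if there is no such edge. Define
\[
c'(v)=\big(t(v,i),\,c_{t(v,i)}(v)\big)_{i=1}^d ,
\]
which is again a finitary factor of iid. Since $i\in t(v,i)$, each of the $d$ entries has at most $4(d-1)+2$ possible values. Consider an edge $uv$ of type $t$, and let $i=p_u(v)$. The $i$th entry of $c'(u)$ is $(t,c_t(u))$, while that of $c'(v)$ either shows another type or equals $(t,c_t(v))$. So $c'$ is proper. Given $p$, the restriction $c'|_A$ is a function of $c|_A$, and by \eqref{law} its conditional law depends only on the $p_v$ with $v$ within distance 1 of $A$. If $A$ and $B$ are at distance greater than 2, then their 1-neighborhoods are disjoint. As \eqref{split} holds for $c'$ too, taking expectations gives 2-dependence.

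For $d=1,2,3$ the values of $2^{d^2}$ are $2,16,512$, and those of $3^{d(d+1)/2}$ are $3,27,729$. For $d\geq 4$ we have $(4d-2)^2\leq 3^{d+1}$, and hence $(4d-2)^d\leq 3^{d(d+1)/2}$.

Finally, each coloring is given by a single rule for all graphs with degrees at most $d$, and this rule commutes with isomorphisms. Averaging a mass transport on the colored graph over the labels therefore gives a mass transport on the uncolored graph. So the Mass Transport Principle, which defines unimodularity, passes from the random graph to the colored one.
\end{proof}

\begin{remark}
We do not know how many colors an invariant 1-dependent coloring of the $d$-regular tree needs. There is a large gap between $2^{d^2}$ and the lower bound $d^d/(d-1)^{d-1}$ (see \cite{HL}, \cite{LT}).
\end{remark}

\begin{thebibliography}{AAA}

\bibitem{A} Akbari, A., Coiteux-Roy, X., d'Amore, F., Le Gall, F., Lievonen, H., Melnyk, D., Modanese, A., Pai, S., Renou, M.-O., Rozho\v{n}, V. and Suomela, J. (2025) Online locality meets distributed quantum computing. {\it Proceedings of STOC 2025}, 1295--1306.

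\bibitem{AL} Aldous, D. and Lyons, R. (2007) Processes on unimodular random networks. {\it Electron. J. Probab.} {\bf 12}, 1454--1508.

\bibitem{BKO} Balliu, A., Kuhn, F. and Olivetti, D. (2020) Distributed edge coloring in time quasi-polylogarithmic in Delta. {\it Proceedings of PODC 2020}, {\tt arXiv:2002.10780}.

\bibitem{FLS} Flin, M., Li, L. and Suomela, J. (2026) Quantum advantage for distributed symmetry breaking. Preprint, {\tt arXiv:2609.26788}.

\bibitem{H} Holroyd, A.E. (2017) One-dependent coloring by finitary factors. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 53}, 753--765.

\bibitem{H2} Holroyd, A.E. (2024) Symmetrization for finitely dependent colouring. {\it Electron. Commun. Probab.} {\bf 29}, {\tt arXiv:2305.13980}.

\bibitem{HHL} Holroyd, A.E., Hutchcroft, T. and Levy, A. (2018) Finitely dependent cycle coloring. {\it Electron. Commun. Probab.} {\bf 23}, 1--12.

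\bibitem{HL} Holroyd, A.E. and Liggett, T.M. (2016) Finitely dependent coloring. {\it Forum Math. Pi} {\bf 4}, e9.

\bibitem{HSW} Holroyd, A.E., Schramm, O. and Wilson, D.B. (2017) Finitary coloring. {\it Ann. Probab.} {\bf 45}, 2867--2898.

\bibitem{K} Kuhn, F. (2009) Weak graph colorings: distributed algorithms and applications. {\it Proceedings of SPAA 2009}, 138--144.

\bibitem{LT} Liggett, T.M. and Tang, W. (2023) One-dependent colorings of the star graph. {\it Ann. Appl. Probab.} {\bf 33}, 4341--4365.

\bibitem{T} Tim\'ar, \'A. (2024) Finitely dependent random colorings of bounded degree graphs. {\tt arXiv:2402.17068}.

\end{thebibliography}
\end{document}
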